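\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Concentration of first marginal moments from L\'evy's inequality
and the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Buchweitz proved that for a suitably normalized
log-concave random vector $X\in\Rn$, the function
$\theta\mapsto\E|X\cdot\theta|$ has exponential tails at scale $1/n$ on the
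sphere. We give a short proof of this theorem and of his variance bounds for
general measures. Apart from the inequalities of L\'evy and Poincar\'e, it
uses only the exponential decay of log-concave densities in dimensions one,
two and seven.

\section{Introduction}

The purpose of this note is to simplify the proofs of the main results of
Buchweitz \cite{B}. These results answer a question of Eldan and Klartag
\cite{EK}, raised in connection with the hyperplane conjecture, on the
fluctuations of $\E|X\cdot\theta|$ when $\theta$ is a random direction.

Let $n\geq2$ and let $\sigma$ be the uniform probability measure on $\Sn$.
For a centered Borel probability measure $\mu$ on $\Rn$ with finite first
moment, put
\[
F_\mu(\theta)=\int_{\Rn}(x\cdot\theta)_+\,d\mu(x),
\qquad
\Cov_1(\mu)=\int_{\Rn}\frac{x\otimes x}{|x|}\,d\mu(x).
\]
Integrands that are homogeneous of degree one are taken to vanish at the
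origin. The mean $\E F_\mu$ and the variance $\Var(F_\mu)$ refer to $\sigma$.
The letters $c,C$ stand for positive universal constants, which may change
from line to line.

The first two statements are Theorems 1 and 2 of \cite{B}, with explicit
constants.

\begin{thm}\label{thm1}
Let $\mu$ be a centered Borel probability measure on $\Rn$, and let
$\alpha,\beta>0$. Suppose that $\Cov_1(\mu)=\alpha/\sqrt n\cdot\Id$ and
\begin{equation}\label{fourth}
\iint\frac{(x\cdot y)^4}{|x|^3|y|^3}\,d\mu(x)\,d\mu(y)
\ \leq\ \frac{\beta\alpha^2}{n}.
\end{equation}
Then $\Var(F_\mu)\leq\beta\alpha^2/(10n^2)$.
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that, for some $\gamma,\delta>0$, we have
$\beta\leq3+\gamma/n$ and
\[
\iint\frac{(x\cdot y)^6}{|x|^5|y|^5}\,d\mu(x)\,d\mu(y)
\ \leq\ \frac{\delta\alpha^2}{n^2}.
\]
Then $\Var(F_\mu)\leq(1+\gamma+\delta)\alpha^2/n^3$.
\end{thm}

In what follows, a log-concave measure is one with a log-concave density.
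A centered measure is \emph{isotropic} if its covariance matrix is the
identity. As in \cite{B}, it is \emph{$L^1$-isotropic} if
$\Cov_1(\mu)=Z\cdot\Id$, where $Z=\int|x|^{-1}d\mu$ is finite. The principal
result, Theorem 5 of \cite{B}, is the bound
$\|F_\mu-\E F_\mu\|_{\psi_1}\leq C/n$.

\begin{thm}\label{thm3}
Let $n\geq n_0$, where $n_0$ is a universal constant. Every log-concave
probability measure on $\Rn$ has an $L^1$-isotropic image under an invertible
affine map. If $\mu$ is log-concave and $L^1$-isotropic, then
$c\leq\E F_\mu\leq C$ and
\begin{equation}\label{psi1}
\int_{\Sn}e^{cn|F_\mu-\E F_\mu|}\,d\sigma\ \leq\ 2.
\end{equation}
In particular, $\|F_\mu-\E F_\mu\|_{L^p(\sigma)}\leq Cp/n$ for all $p\geq1$.
\end{thm}

We take three classical facts for granted. The first is the Poincar\'e
inequality: for every Lipschitz function $g$ on the sphere,
\begin{equation}\label{poincare}
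(n-1)\Var(g)\ \leq\ \int_{\Sn}|\nabla_S g|^2\,d\sigma.
\end{equation}
The second is L\'evy's inequality: if $\sigma(A)\geq1/2$, then for all $r>0$,
\begin{equation}\label{levy}
\sigma\{\theta:\dist(\theta,A)>r\}\ \leq\ 2e^{-cnr^2},
\end{equation}
where the distance is Euclidean. See \cite{L} for both. The third is that
surjective linear maps preserve log-concavity (see \cite{BGVV}), and that
every isotropic log-concave density $\rho$ on $\R^k$ satisfies
\begin{equation}\label{envelope}
\rho(z)\ \leq\ C_k\,e^{-c_k|z|}
\end{equation}
with $c_k,C_k>0$ depending on $k$ alone (see, e.g.,
\cite[Theorem 5(a)]{KS}). We need \eqref{envelope} only for $k=1,2,7$, so
the size of these constants is irrelevant.

\medskip

In \cite{B} the variance is found by matching the power series of a kernel
against the asymptotic expansion of a ratio of Gamma functions. The tail bound
then requires a two-sided comparison of the $L^1$-isotropic and isotropic
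positions, Paouris' theorem on negative moments, the $C^2$-smoothness of
$F_\mu$ with a formula and a uniform bound for its Hessian, and the
second-order concentration inequality of Bobkov, Chistyakov and G\"otze
\cite{BCG}. We use none of these.

Instead, we look at the tangent planes of the convex function $F_\mu$. An exact
identity shows that at half of the points of the sphere, the tangent plane is
very close to that of a fixed multiple of the Euclidean norm. This gives
Theorems \ref{thm1} and \ref{thm2}. The gap between $F_\mu$ and a tangent
plane is the integral of a \emph{non-negative} function of two variables.
We may therefore replace the density by the radial majorant \eqref{envelope},
for which the gap is explicit and quadratic. L\'evy's inequality then turns a
squared distance into an exponential tail.

Several ingredients have precedents. From \cite{B} we keep the computation of
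the mean square gradient through the angle between two half-spaces, the
Cauchy--Schwarz step that verifies \eqref{fourth}, and the idea of studying
second-order behavior in a plane. Expanding around a set of measure one half
goes back to Borell's treatment of Gaussian chaos; see
\cite[Section 3.2]{LT}, and \cite{A} for a variant with tangent planes. The
variational construction of the position is standard \cite{GM}. Our identity
compares the energy of a measure with that of the uniform measure, as in
Stolarsky's invariance principle, and a similar comparison is made by Hu
\cite{H}. Projections of fixed dimension, which we use for negative moments,
are also not a new device; compare \cite[Lemma 3.2]{K}. The papers \cite{H,K}
concern the Gaussian approximation of typical marginals. In particular, the
main theorem of \cite{H} implies a bound of order $1/n$ for
$F_\mu-\E F_\mu$ in $L^1(\sigma)$ in the isotropic position. It relies on
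Letwin's variance inequality for quadratic forms \cite{Le}, and no input of
that depth is needed here.

\medskip

Section 2 contains the identity and the proofs of Theorems \ref{thm1} and
\ref{thm2}. Section 3 treats the $L^1$-isotropic position, and Theorem
\ref{thm3} is proved in Section 4.

\section{An identity for the variance}

Let $X,Y$ be independent with law $\mu$, and let
$\tau=X\cdot Y/(|X||Y|)$, with $\tau=0$ if either vector vanishes. Define
\[
f(\theta)=\E|X\cdot\theta|,\qquad
v(\theta)=\E\big[X\sgn(X\cdot\theta)\big],\qquad
M=\int f\,d\sigma .
\]
As $\mu$ is centered, $f=2F_\mu$. For all $\theta,\eta\in\Rn$,
\begin{equation}\label{subgradient}
v(\eta)\cdot\eta=f(\eta),\qquad v(\eta)\cdot\theta\leq f(\theta).
\end{equation}
Thus $v$ is a subgradient of the convex, Lipschitz, $1$-homogeneous function
$f$, and $v=\nabla f$ at $\sigma$-almost every point. We measure how far $v$
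is from being radial by
\[
\Delta=\int_{\Sn}|v(\theta)-M\theta|^2\,d\sigma(\theta).
\]

\begin{prop}\label{identity}
Suppose that $\Cov_1(\mu)=\alpha/\sqrt n\cdot\Id$, and write
$\varphi(t)=t\arcsin t$. Then $\alpha\sqrt{2/\pi}\leq M\leq\alpha$ and
\[
n\Var(f)\ \leq\ \Delta\ =\ \frac2\pi\left(\E\big[|X||Y|\varphi(\tau)\big]
-n\alpha^2\int\varphi(\theta_1)\,d\sigma\right).
\]
\end{prop}

\begin{proof}
Almost everywhere, $v(\theta)-M\theta$ is the orthogonal sum of
$\nabla_Sf(\theta)$ and $(f(\theta)-M)\theta$. Hence $\Delta\geq n\Var(f)$
by \eqref{poincare}.

A random hyperplane through the origin separates two unit vectors $x,y$ with
probability $\arccos(x\cdot y)/\pi$. Equivalently,
$\int\sgn(x\cdot\theta)\sgn(y\cdot\theta)\,d\sigma
=\frac2\pi\arcsin(x\cdot y)$. By Fubini's theorem, for any measure with
finite first moment,
\begin{equation}\label{arcsine}
\int|v|^2\,d\sigma=\frac2\pi\,\E\big[|X||Y|\varphi(\tau)\big].
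\end{equation}
Apply this to the measure $\sigma$ itself. In that case
$v(\theta)=\kappa\theta$ with $\kappa=\int|\theta_1|\,d\sigma$, so
$\kappa^2=\frac2\pi\int\varphi(\theta_1)\,d\sigma$.

Returning to $\mu$, we have $\E|X|=\Tr\Cov_1(\mu)=\alpha\sqrt n$, and so
$M=\kappa\,\E|X|=\kappa\alpha\sqrt n$. Expanding the square gives
$\Delta=\int|v|^2d\sigma-M^2$, which is the claimed formula. Finally,
$\varphi(t)\geq t^2$ and $\int\theta_1^2\,d\sigma=1/n$ give
$2/(\pi n)\leq\kappa^2\leq1/n$, and hence the bounds on $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The power series $\varphi(t)=t^2+t^4/6+\cdots$ is even, and its coefficients
are non-negative with sum $\pi/2$. The quadratic terms in Proposition
\ref{identity} cancel, because
\[
\E\big[|X||Y|\tau^2\big]=\E\,\frac{\Cov_1(\mu)Y\cdot Y}{|Y|}
=\alpha^2=n\alpha^2\int\theta_1^2\,d\sigma .
\]
Since $0\leq\varphi(t)-t^2\leq(\pi/2-1)t^4$ on $[-1,1]$, assumption
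\eqref{fourth} yields
\begin{equation}\label{Delta}
\Delta\ \leq\ \Big(1-\frac2\pi\Big)\frac{\beta\alpha^2}{n}.
\end{equation}
As $\Var(F_\mu)\leq\Delta/(4n)$, Theorem \ref{thm1} follows. For Theorem
\ref{thm2}, use $t^4/6\leq\varphi(t)-t^2\leq t^4/6+t^6$ and
$\int\theta_1^4\,d\sigma=3/(n(n+2))$ to get
\[
\Delta\ \leq\ \frac{\alpha^2}{6}\Big(\frac\beta n-\frac3{n+2}\Big)
+\frac{\delta\alpha^2}{n^2}
\ \leq\ \frac{(1+\gamma+\delta)\alpha^2}{n^2}. \qedhere
\]
\end{proof}

\section{Moments in the $L^1$-isotropic position}

We now check that Theorem \ref{thm1} applies to log-concave measures. It is
convenient to fix the scale by $\alpha=1$, so that $\E|X|=\sqrt n$.

\begin{prop}\label{moments}
Let $\mu$ be a centered log-concave probability measure on $\Rn$,
$n\geq n_0$, with $\Cov_1(\mu)=\Id/\sqrt n$. Then
\[
\E(X\cdot u)^8\leq C|u|^8\quad(u\in\Rn),\qquad \E|X|^{-6}\leq C/n^3,
\]
and \eqref{fourth} holds with $\alpha=1$ and $\beta=C$.
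\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\big(\E|X\cdot u|\big)^2\ \leq\ \E|X|\cdot\E\frac{(X\cdot u)^2}{|X|}
\ =\ |u|^2 .
\]
By \eqref{envelope} with $k=1$, an isotropic log-concave random variable $\xi$
satisfies $\E\xi^8\leq C$, and also $\E|\xi|\geq c$ since its density is
bounded. Hence $\E(X\cdot u)^8\leq C(\E|X\cdot u|)^8\leq C|u|^8$.

In particular, the eigenvalues of the covariance matrix are at most a
universal constant $K$. Their sum is $\E|X|^2\geq n$, so at least $n/(2K)$ of
them are $\geq1/2$. For $n\geq14K$, arrange the corresponding coordinates of
$X$, in an orthonormal eigenbasis, into $m\geq cn$ disjoint groups of seven,
discarding any that are left over. Divide each coordinate by its standard
deviation. This gives isotropic log-concave vectors
$\xi_1,\dots,\xi_m\in\R^7$ with $|X|^2\geq\frac12\sum_j|\xi_j|^2$. By the
convexity of $s\mapsto s^{-3}$,
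\[
\E|X|^{-6}\ \leq\ \Big(\frac2m\Big)^3\cdot\frac1m\sum_{j=1}^m\E|\xi_j|^{-6}
\ \leq\ \frac C{n^3},
\]
where we used \eqref{envelope} and the local integrability of $|z|^{-6}$ in
$\R^7$.

One more application of Cauchy--Schwarz gives
$\E[(X\cdot y)^4/|X|^3]\leq C|y|^4/n^{3/2}$. The left-hand side of
\eqref{fourth} is therefore at most $C\,\E|Y|/n^{3/2}=C/n$.
\end{proof}

\begin{cor}\label{position}
For $n\geq n_0$, every log-concave probability measure on $\Rn$ has an
$L^1$-isotropic affine image. Every $L^1$-isotropic log-concave measure is the
law of $\alpha X$, where $1\leq\alpha\leq C$ and $X$ is as in Proposition
\ref{moments}.
\end{cor}

\begin{proof}
Center the measure. The map $T\mapsto\E|TX|$ is a norm on matrices, so it
attains its minimum on the closed set $SL_n$. Replace $X$ by $TX$ for a
minimizer $T$. If $\Tr B=0$, then $e^{sB}\in SL_n$, and differentiating
$\E|e^{sB}X|$ at $s=0$ gives $\Tr(B\Cov_1(\mu))=0$. Thus $\Cov_1(\mu)$ is
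scalar.

Any centered log-concave vector with scalar $\Cov_1$ has the form $\alpha X$,
with $\alpha>0$ and $X$ as in Proposition \ref{moments}. It is
$L^1$-isotropic exactly when $\alpha^2=\sqrt n\,\E|X|^{-1}$. This number lies
in $[1,C]$, since
$(\E|X|)^{-1}\leq\E|X|^{-1}\leq(\E|X|^{-6})^{1/6}$.
\end{proof}

\section{Tails for log-concave measures}

It remains to bound the gap in \eqref{subgradient}.

\begin{lemma}\label{gap}
If $\mu$ is centered and log-concave, then for all $\theta,\eta\in\Sn$,
\[
0\ \leq\ f(\theta)-v(\eta)\cdot\theta\ \leq\
\frac{C\,\E\big(X\cdot(\theta-\eta)\big)^2}{f(\eta)}.
\]
\end{lemma}

\begin{proof}
Project $X$ onto a plane containing $\theta$ and $\eta$, and let $\xi\in\R^2$
be an isotropic linear image of the projection. Then $X\cdot\eta=\xi\cdot a$
and $X\cdot\theta=\xi\cdot b$ for some $a,b\in\R^2$, and
\[
f(\theta)-v(\eta)\cdot\theta
=\E\big[\,|\xi\cdot b|-(\xi\cdot b)\sgn(\xi\cdot a)\,\big].
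\]
The integrand is non-negative. By \eqref{envelope} and rotation invariance,
the expectation is at most
\begin{align*}
C_2\int_{\R^2}\big[\,|z\cdot b|-(z\cdot b)\sgn(z\cdot a)\,\big]e^{-c_2|z|}\,dz
&=C\Big(|b|-\frac{a\cdot b}{|a|}\Big)\\
&\leq C\,\frac{|b-a|^2}{2|a|},
\end{align*}
where the last step is $2|a||b|\leq|a|^2+|b|^2$. By isotropy,
$|b-a|^2=\E(X\cdot(\theta-\eta))^2$ and $|a|\geq\E|\xi\cdot a|=f(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Corollary \ref{position}, the position exists, and it suffices to prove the
bounds for $\mu$ as in Proposition \ref{moments}. Proposition \ref{identity}
and \eqref{Delta} then give
\[
\sqrt{2/\pi}\leq M\leq1,\qquad n\Var(f)\leq\Delta\leq C/n .
\]
By Markov's inequality there is a universal constant $L$ for which the set
\[
A=\big\{\eta\in\Sn:\ |f(\eta)-M|\leq L/n,\ \
|v(\eta)-M\eta|\leq L/\sqrt n\,\big\}
\]
has measure at least $1/2$. Taking $n_0\geq4L$, we have $f\geq1/2$ on $A$.

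Let $\theta\in\Sn$ and $\eta\in A$, and put $r=|\theta-\eta|$. Since
$\eta\cdot(\theta-\eta)=-r^2/2$,
\begin{equation}\label{tangent}
v(\eta)\cdot\theta-M=\big(f(\eta)-M\big)
+\big(v(\eta)-M\eta\big)\cdot(\theta-\eta)-Mr^2/2 .
\end{equation}
By Lemma \ref{gap} and Proposition \ref{moments}, we also have
$0\leq f(\theta)-v(\eta)\cdot\theta\leq Cr^2$. Therefore
$|f(\theta)-M|\leq L/n+Lr/\sqrt n+Cr^2$. Taking the infimum over $\eta\in A$,
we obtain
\[
n\,|f(\theta)-M|\ \leq\ C\big(1+n\dist(\theta,A)^2\big)
\qquad\text{for every }\theta\in\Sn .
\]
By \eqref{levy}, the right-hand side has an exponential tail with universal
constants. Hence $\int e^{cn|f-M|}d\sigma\leq C$, and by Jensen's inequality
we may replace $C$ by $2$ upon decreasing $c$. This is \eqref{psi1}. The
moment bounds follow from $s^p\leq p^pe^s$ for $s\geq0$.
\end{proof}

\begin{rem}
The lower tail does not require log-concavity. Under the assumptions of Theorem
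\ref{thm1} alone, define $A$ with the thresholds $2\alpha\sqrt\beta/n$ and
$2\alpha\sqrt{\beta/n}$, so that $\sigma(A)\geq1/2$ by Proposition
\ref{identity} and \eqref{Delta}. Combining \eqref{subgradient},
\eqref{tangent} and \eqref{levy} gives, for all $t>0$,
\[
\sigma\Big\{F_\mu<\E F_\mu
-\frac{C\alpha}{n}\big(\sqrt\beta+\sqrt{\beta t}+t\big)\Big\}\ \leq\ 2e^{-t}.
\]
\end{rem}

\end{document}
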